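# Sharp Conditions for Matter-Induced Dark Energy in Spontaneously Generated Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** In induced gravity, matter pushes the scalar field out of its zero-energy minimum and can thereby generate dark energy. We bound from both sides the height that the field reaches, for any coupling and any potential that rises monotonically in the Einstein frame. For weak coupling and a climb that takes place during matter domination, the field stops where an explicit integral of the potential lies between 1 and 5/4, and both constants are optimal. We also obtain a condition on the potential which guarantees a ΛCDM expansion up to the present, with an explicit error.

## 1. Introduction

In induced gravity the Planck mass is set by the value of a scalar field coupled to the curvature [1, 2, 3]. Since this field is sourced by the trace of the energy-momentum tensor, it hardly moves while radiation dominates and begins to drift when dust becomes important.

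With a quartic potential the theory is scale invariant and approaches Einstein gravity with a cosmological constant [3, 4]. This case has been compared in detail with cosmological data [5]. Kamenshchik, Tronconi and Venturi [6] proposed that the field starts instead at the zero-energy minimum of a symmetry breaking potential, so that all of the dark energy is produced by the drift. They found numerically that the Landau-Ginzburg potential is not viable, while a potential which quickly becomes quartic is. Their requirement on the potential was qualitative, and the example was located by a parameter scan.

Displacements driven by matter appear in many other settings. The free motion in scalar-tensor gravity is well known [7, 8, 9]. Kicks from particle thresholds have been studied for chameleons [10], early dark energy [11] and ultralight dark matter [12], and Ref. [11] noted that a kick can carry the field over a barrier. Acceleration by a field which matter holds away from its minimum was discussed in [13, 14]. In these works the potential is typically neglected, linearized, followed adiabatically or treated numerically. The closest result valid for all potentials is that of Sapone and Arratia [15], who use a speed limit on the field to bound its coupling to dark matter in terms of a given expansion history. We know of no result that decides, from a general potential, how high the field will climb.

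The purpose of this work is to provide one. Let $U$ be the Einstein frame potential, and let $K$ be the kinetic energy that a free field would have at the same position. The relevant quantity is $I=\int dU/K$, which plays a role similar to that of Bargmann's integral for bound states [16]. For weak coupling and during matter domination, the field cannot stop before $I=1$ and cannot pass $I=5/4$, whatever the shape of $U$. The exact statements, valid for every coupling and including radiation and the backreaction of the field, are the inequalities (A)–(D) of Section 2. In Section 3 we apply them to the observed Universe and to the potential of [6].

## 2. The model

We consider the homogeneous Lagrangian

$$
\mathcal L=\sqrt{-g}\left[\frac{\gamma}{2}\sigma^2R+\frac12\dot\sigma^2-V\right],\qquad\gamma>0,
$$

in a spatially flat Universe containing dust and radiation,

$$
\rho_M=\rho_e(a_e/a)^3,\qquad \rho_R=\rho_e(a_e/a)^4 .
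$$

We set $x=\gamma\sigma^2$ and choose units in which the minimum of $V$ is at $x=1$. We also define

$$
\kappa=\frac{2\gamma}{1+6\gamma}<\frac13,\qquad c=1-\frac\kappa3,\qquad \chi=\frac{\ln x}{2\kappa},\qquad U=\frac{V}{x^2},\qquad F=2x^3\frac{dU}{dx}.
$$

With $\nu=\dot x/x$ and $E=(\rho_M+\rho_R+V)/x$, the Friedmann and Klein-Gordon equations are

$$
3\left(H+\frac\nu2\right)^2=E+\frac{\nu^2}{4\kappa},\tag{1}
$$

$$
\ddot x+3H\dot x=\kappa(\rho_M-F).\tag{2}
$$

Our only assumptions on the potential are that $V\ge0$, that $V(1)=0$, that $F$ is locally Lipschitz, and that $F\ge0$ for $x\ge1$. Since $\kappa<1/3$, the expanding branch of (1) always has $H>0$.

As in [6], the field sits at the minimum deep in the radiation era. Precisely, we require $x\to1$ with $P=a\dot x$ bounded as $a\to0$, which excludes the decaying mode. Such a solution exists and is unique. Indeed, with $\mathcal H=a^2H$, Eq. (2) becomes

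$$
x=1+\int_0^a\frac{P\,da}{\mathcal H},\qquad P=\frac{\kappa}{a^2}\int_0^a\frac{a^4(\rho_M-F)}{\mathcal H}\,da .
$$

By (1), $\mathcal H$ is positive and Lipschitz near $a=0$, and it depends on $P$ only through $aP$. For small $a$ these equations therefore define a contraction in the norm $\sup(a^{-1/2}|\delta x|+|\delta P|)$. We place the singularity at $t=0$.

In terms of $\mu=\rho_M/x$ and $q=\dot x/(\kappa\rho_M)$, Eq. (2) gives

$$
\dot q=1-\frac{F}{\rho_M},\qquad \dot\chi=\frac{\mu q}{2},\qquad x\dot U=\frac\kappa2\,\mu^2q\,(1-\dot q).\tag{3}
$$

Initially $q/t\to1$, so the field moves up. We call the *ascent* the interval $0<t<t_*$, where $t_*\le\infty$ is the first zero of $q$. During the ascent $\dot q\le1$ and $0<q\le t$. A star denotes values at $t_*$.

If $t_*$ is finite, $x_*$ is the largest value that the field ever takes. At $t_*$ one has $F\ge\rho_M$ and $\dot\rho_M<0$, so $x<x_*$ immediately afterwards. While $x<x_*$,

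$$
\frac{d}{dt}\left[\frac{\dot x^2}{2\kappa}+\int_{x_*}^xF\,dx+\rho_M(x_*-x)\right]=-3H\left[\frac{\dot x^2}{\kappa}+\rho_M(x_*-x)\right]<0 .
$$

The bracket on the left vanishes at $t_*$ and would be non-negative on a return to $x_*$, so there is no return. It is thus enough to study the ascent.

### 2.1. Absence of the Potential

For $V=0$ and $\gamma\to0$ the background is that of General Relativity with dust and radiation. We need it with two adjustable constants $\bar c$ and $\bar\rho$. Let the dust density $\varrho(t)$ solve

$$
-\frac{\dot\varrho}{\varrho}=\left[3\bar c\left(\varrho+\varrho^{4/3}\bar\rho^{-1/3}\right)\right]^{1/2},\qquad \varrho(0^+)=\infty .\tag{4}
$$

The solution is $\varrho=\bar\rho/b^3$ and $\varrho t^2=4h/(3\bar c)$. Here $b$, $h$ and a further variable $\xi$ are given in terms of a parameter $0<r<1$ by

$$
b=\frac{4r}{(1-r)^2},\qquad h=\frac{r(3-r)^2}{4},\qquad \xi=r-2\ln(1-r).\tag{5}
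$$

We regard $b$ and $h$ as functions of $\xi$. Differentiation gives

$$
\frac{d\xi}{d\ln t}=\frac{2h}{3},\qquad m\equiv-\frac{d\ln\varrho}{d\ln t}=2-\frac{(1-r)^2}{2},\qquad \frac{d\ln h}{d\ln t}=2-m,\tag{6}
$$

$$
\frac{d\ln b}{d\xi}=\frac{m}{2h}=1+\frac{(1-r)^2}{r(3-r)},\qquad \frac{dh}{d\xi}=\frac34(1-r)^2 .\tag{7}
$$

Hence $3/2\le m\le2$, and $d\ln b/d\xi$ is decreasing and lies between $1$ and $1/h$. The function $h$ is concave and increases from 0 to 1, with $1-h\le e^{1-\xi}$.

For $\bar c=1$ and $\bar\rho=\rho_e$, Eqs. (3) and (6) show that $\chi=\xi$, $a/a_e=b$ is the free motion through the radiation to matter transition, of the kind studied in [8]. Its kinetic energy is the decreasing function

$$
K(\xi)=\frac{\kappa\rho_e}{3}\,\frac{h(\xi)}{b(\xi)^3}.\tag{8}
$$

For an arbitrary potential and coupling we now define

$$
I(x)=\int_1^x\frac{dU}{K(\chi)},\qquad J(x)=\int_1^x\frac{h(\chi)\,dU}{K(\chi)} .\tag{9}
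$$

These integrals are computed from the potential, without solving any equation of motion.

We also record that $be^{-\xi}/\xi=4re^{-r}/\xi$ is decreasing. Since $e^{(1-c)\chi}=x^{1/6}$, this implies

$$
b(\chi)^3\le c^{-3}\sqrt x\;b(c\chi)^3 .\tag{10}
$$

### 2.2. Expansion during the Ascent

Eq. (1) can be written as

$$
-\frac{\dot\mu}{\mu}=3H+\nu=\sqrt{3E+\frac{3\nu^2}{4\kappa}}-\frac\nu2 .
$$

By the Cauchy-Schwarz inequality the square root is at least $\sqrt{3cE}+\nu/2$. Moreover $E\ge\mu+\mu^{4/3}\rho_e^{-1/3}$ for $x\ge1$. Separating variables and comparing with (4), we obtain

$$
\mu(t)\le\varrho_+(t),\qquad \mu t^2\le\frac{4}{3c},\tag{11}
$$

where the subscript $+$ refers to $(\bar c,\bar\rho)=(c,\rho_e)$.

It follows that $\nu\le\kappa\mu t\le2\kappa\sqrt{3E}/(3\sqrt c)$. The inequality $3H+\nu\le\sqrt{3E}$ holds whenever $0\le 3c\nu\le4\kappa\sqrt{3E}$, as one sees by squaring, and so it is satisfied. Altogether

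$$
\sqrt{3cE}\le-\frac{\dot\mu}{\mu}\le\sqrt{3E},\qquad \frac{(1-\kappa)^2}{c}E\le3H^2\le E,\qquad \frac{\nu}{H}\le\frac{4\gamma}{1+4\gamma}.\tag{12}
$$

The last bound is the rate of the power-law Brans-Dicke solution [7].

For a lower bound on $\mu$, fix a finite time $t_1\le t_*$ and put $X=x(t_1)$. Define

$$
\epsilon=\frac{V}{\rho_M+\rho_R},\qquad \eta=\sqrt{1+\epsilon},\qquad s=\int_0^t\eta\,dt .
$$

The ratio $\epsilon$ is non-decreasing, so $t\le s\le\eta t$. Now $E=\eta^2[\mu+\mu^{4/3}(x/\rho_e)^{1/3}]$ and $x\le X$. The upper bound on $-\dot\mu/\mu$ in (12) therefore gives

$$
\mu(t)\ge\varrho_-(s)\qquad(t\le t_1),\tag{13}
$$

where the subscript $-$ refers to $(\bar c,\bar\rho)=(1,\rho_e/X)$.

Inserting (13) into the lower bound in (12) yields $-d\ln\mu/d\ln s\ge\sqrt c\,X^{-1/6}m$. Since $\mu\epsilon=xU/(1+a_e/a)$ is non-decreasing and $m\ge3/2$,

$$
\frac{d\epsilon}{d\ln s}\ge\frac8p\,\epsilon,\qquad p\equiv\frac{16\,X^{1/6}}{3\sqrt c}.\tag{14}
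$$

### 2.3. Maximum Displacement

In this subsection $v=q/t\in(0,1]$, a prime denotes $d/d\ln t$, and $h$, $m$, $K$ without an argument are evaluated at $\xi_+(t)$. Eqs. (3) and (11) give

$$
c\chi'\le v\,\xi_+',\qquad c\,xU'\le2Kv\,(1-v-v').\tag{15}
$$

The second inequality uses $1-v-v'=1-\dot q\ge0$.

In particular $c\chi\le\xi_+$. Using (11) and $\xi\le\ln(1+b)$, we find

$$
b(c\chi)\le x^{1/3}\frac{a}{a_e},\qquad x\le\left(1+\frac{a}{a_e}\right)^{4\gamma/(1+4\gamma)}.\tag{16}
$$

A field which is slowed by the potential reaches each point later, when less matter is left to push it. We measure this delay by

$$
Y=\exp\left[-3\int_0^t(1-v)\,d\xi_+\right],\qquad Y'=-2h(1-v)Y .
$$

Since $d\ln b/d\xi\ge1$, the first inequality in (15) implies $b(c\chi)^3\le Y\,b(\xi_+)^3$. Combining this with (10) and the second inequality in (15),

$$
c^4J'\le2Yhv\,(1-v-v').
$$

As is customary in optimal control, we add a function which cancels $v'$ and completes a square. Take

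$$
\Phi=Y\left[\tfrac54-h(1-v^2)\right]>0 .
$$

Then

$$
c^4J'+\Phi'\le-2Yh(1-v)\left[\left(v-\tfrac12\right)^2+(1-h)(1-v^2)\right]-Yh'(1-v^2)\le0 .
$$

Initially $J=0$ and $\Phi=5/4$. Hence every value $x\ge1$ that the field reaches satisfies

$$
\boxed{\,J(x)<\frac{5}{4c^4}\,}\tag{A}
$$

A second bound limits the height still to be gained. From $K'=-2(m-1)K\le-K$ and (15),

$$
c\,xU'+\left[K\left(v^2+\tfrac13\right)\right]'\le-3K\left(v-\tfrac13\right)^2 .
$$

Integrating from $t$ to any later time $t_1\le t_*$, with $U_1=U(x(t_1))$, gives

$$
x\,(U_1-U)\le\frac{4}{3c}K(\xi_+(t)).\tag{17}
$$

By (10), $K(\xi_+)\le K(c\chi)\le c^{-3}\sqrt x\,K(\chi)$. Any height $U_1$ reached by the field thus obeys, at every earlier point $x$ of the ascent,

$$
\boxed{\,U_1-U(x)\le\frac{4}{3c^4}\,K(\chi)\,}\tag{B}
$$

### 2.4. Minimum Displacement

We fix $t_1$ and $X$ as in (13). In this subsection $v=q/s\in(0,1]$, a prime denotes $d/d\ln s$, and $\xi=\xi_-(s)$. Define

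$$
\zeta=\int_0^s\frac{v}{\eta}\,d\xi ,
$$

and let $\tau$ be given by $\xi_-(\tau)=\zeta$. Clearly $\zeta\le\xi$ and $\tau\le s$. Eqs. (3) and (13) also give $\zeta\le\chi$. By (6),

$$
\frac{\tau'}{\tau}=\frac{h(\xi)}{h(\zeta)}\,\frac v\eta\ge\frac v\eta .
$$

Consider $Z=(\tau q/s^2)^2=(\tau v/s)^2$, which tends to 1 as $t\to0$. Using $q'/q=\dot q/(\eta v)$ and $v+1/v\ge2$, we have

$$
\frac{Z'}{Z}\ge\frac2\eta\left(v+\frac1v\right)-4-\frac{2(1-\dot q)}{\eta v}\ge-4\left(1-\frac1\eta\right)-\frac{2(1-\dot q)}{\eta v}.
$$

The last term is controlled by $I$. From (3) and (13),

$$
X^2U'\ge\frac{2K(\xi)\,v(1-\dot q)}{\eta}.
$$

Along the reference solution $t^2K\propto h^2$ increases, so $s^2K(\xi)\ge\tau^2K(\zeta)\ge\tau^2K(\chi)$. Therefore

$$
Z'\ge-4\left(1-\frac1\eta\right)Z-X^2I'.\tag{18}
$$

The integrating factor is bounded by means of (14):

$$
4\int\left(1-\frac1\eta\right)d\ln s\le\frac p2\int_0^\epsilon\left(1-\frac{1}{\sqrt{1+\epsilon}}\right)\frac{d\epsilon}{\epsilon}=p\ln\frac{1+\eta}{2}.
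$$

Integration of (18) then gives $Z(t_1)\ge[2/(1+\eta)]^p-X^2I(X)$.

Finally, $\varrho_-t^2$ is increasing. At $t_1$ this gives $(\tau/s)^2\le\varrho_-(s)/\varrho_-(\tau)\le[b(\chi)a_e/a]^3$, while $v\le q/t$. Since $t_1$ was arbitrary, throughout the ascent and at its end

$$
\boxed{\,x^2I(x)+\left[\frac{a_e\,b(\chi)}{a}\right]^3\left(\frac qt\right)^2\ge\Theta(\epsilon,x)\equiv\left(\frac{2}{1+\sqrt{1+\epsilon}}\right)^{16x^{1/6}/(3\sqrt c)}\,}\tag{C}
$$

In particular the field can turn back only where $x_*^2I(x_*)\ge\Theta(\epsilon_*,x_*)$. As long as $x^2I<\Theta$, inequality (C) and $q\le t$ also bound the displacement from below.

### 2.5. Matter Domination

Suppose that the coupling is weak, so that $c$ and $x$ are close to 1. Suppose also that $I$ is accumulated after equality, where $h\simeq1$, and that the field turns before the potential dominates, so that $\Theta\simeq1$. Then (A) and (C) reduce to

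$$
1\le I(x_*)\le\frac54 .\tag{19}
$$

We now show that neither constant can be improved.

Fix $F$ as a function of $\chi$, vanishing for $\chi\le\chi_1$, and let $\kappa\to0$. Then $dU/d\chi=\kappa F/x^2$, so $\epsilon=O(\kappa)$ on bounded time intervals. By (11) and (13), $\mu$ tends to $\varrho$ with $(\bar c,\bar\rho)=(1,\rho_e)$. The solution of (3) therefore converges to that of

$$
\chi'=v\xi',\qquad v'=1-v-F(\chi)/\varrho,\tag{20}
$$

in the notation of Section 2.3, and (15) holds with equality. Let $t_1$ be the time at which $\chi=\chi_1$.

For the lower constant take $F=L(\chi-\chi_1)$ beyond $\chi_1$. As $L\to\infty$, $v$ crosses zero after a time $O(L^{-1/2})$, and $I(x_*)\to\int_0^12v\,dv=1$.

For the upper constant, note that any smooth non-increasing $v(t)>0$ with $v=1$ for $t\le t_1$ defines an allowed $F$ through (20). Take $t_1$ far beyond equality, so that $J'\to2Yv(1-v-v')$. Let $v$ drop quickly to $1/2$ and remain there for an arbitrarily long time. The drop contributes $3/4$ to $J$. Afterwards $Y=t_1/t$, and the further contribution approaches $\frac12\int_{t_1}^\infty Y\,d\ln t=\frac12$. Thus $J$ comes arbitrarily close to $5/4$. The extremal potential is a step followed by an exponential approach to a plateau, with $F\propto e^{-6\chi}$.

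### 2.6. Radiation Domination

The same construction shows that (B) is optimal. Take $t_1$ far before equality, where $K\propto1/t$, and let $v$ drop to $1/3$. The height gained approaches $(\frac89+\frac49)K(\chi_1)=\frac43K(\chi_1)$.

If the potential rises before equality, $J$ can be much smaller than $I$, and (A) and (C) are far apart. A single quantity still controls the motion in all cases, up to absolute constants. It is

$$
B(x)=\sup_{1<\tilde x\le x}\frac{J(\tilde x)}{h(\tilde\chi)} .
$$

For the upper bound, integrate (9) by parts and use (B) and (7):

$$
J(x_1)=\int_1^{x_1}(U_1-U)\,d\!\left(\frac hK\right)\le\frac{2}{c^4}\int_0^{\chi_1}m\,d\chi\le\frac{4\chi_1}{c^4}.
$$

We use this for $\chi_1\le5/16$ and (A) for larger $\chi_1$. As $h$ is concave and $h(5/16)>0.21$, we get $B<6/c^4$.

For the lower bound let $t_*$ be finite and $X=x_*$. Put $v=q/t$, $\xi=\xi_-(t)$ and $\hat\xi=\int d\xi/\eta^2$. From (13), $s\le\eta t$ and $m\le2$ we have $\mu\ge\varrho_-(t)/\eta^2$, and hence $d\chi\ge v\,d\hat\xi$. Since $d\ln b/d\xi$ decreases and $d\ln t\le d\ln s$, Eq. (14) gives

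$$
3\ln\frac{b(\xi)}{b(\hat\xi)}\le\int\frac{\epsilon}{1+\epsilon}\,m\,d\ln t\le\frac p4\ln(1+\epsilon).
$$

Let $Q(t)$ be the supremum of $[b(\hat\xi)/b(\chi)]^3/v$ up to time $t$. It is continuous, starts at a value not above 1, and diverges at $t_*$. With $\Gamma=X^2(1+\epsilon_*)^{2+p/4}$, Eq. (3) implies

$$
t(1-v)=\int_0^t(1-\dot q)\,dt\le\frac{\Gamma Q}{2}\int_0^t\frac{\tilde t}{h(\xi(\tilde t))}\,dJ(\tilde t).\tag{21}
$$

Set $\beta=X\Gamma B(X)/c$. We draw two consequences from (21), using in both that $h$ grows no faster than $\sqrt t$.

First, $t/h$ is increasing, and $h(\chi)\le h(\xi_+)/c\le X^{1/4}h(\xi)/c$ because $\xi_+(t)=\xi_-(\sqrt{cX}\,t)$. Thus $1-v\le\beta Q/2$.

Second, $\int_{\tilde t}^\infty d\xi/t\le4h(\xi(\tilde t))/(3\tilde t)$. Exchanging the order of integration gives

$$
\hat\xi-\chi\le\int(1-v)\,d\xi\le\tfrac23\Gamma QJ ,
$$

so that $[b(\hat\xi)/b(\chi)]^3\le e^{2\beta Q}$ by (7).

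If $\beta\le1/7$, then at the first time when $Q=2.8$ we would have $2.8\le e^{0.8}/0.8<2.79$, which is false. Hence at any turning point

$$
\boxed{\,\frac{c}{7x_*^3(1+\epsilon_*)^{2+p/4}}<B(x_*)<\frac{6}{c^4}\,}\tag{D}
$$

with $p$ evaluated at $X=x_*$. Unlike those in (19), the constants in (D) are not claimed to be optimal.

## 3. Comparison with observations

We first show that, for small $\gamma$, the expansion during the ascent is close to ΛCDM for every allowed potential. Eq. (13) with $X=x(t)$ gives $E\ge\eta^2m^2/(3s^2)\ge3/(4t^2)$. Also $K(\xi_+)/c=\kappa\varrho_+^2t^2/4\le4\kappa/(9c^2t^2)$. Since $c>8/9$, Eq. (17) yields

$$
0\le U_1-U\le\kappa E .\tag{22}
$$

Together with (12), this gives for all $t\le t_1\le t_*$

$$
\frac{1-3\kappa}{x}\le\frac{3H^2}{\rho_M+\rho_R+U_1}\le x,\qquad \left|\frac{\dot G_N}{HG_N}\right|\le\frac{4\gamma}{1+4\gamma},\tag{23}
$$

where $G_N\propto1/x$ and $x$ is bounded by (16).

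The sign of the acceleration can be controlled as well. The field equations imply

$$
-2x\dot H=\rho_M+\frac43\rho_R+\frac{\dot x^2}{4\gamma x}+\ddot x-H\dot x .
$$

By (2) and (12) the right-hand side is at most $(1+\kappa)\rho_M+\frac43\rho_R$. Therefore

$$
6x\,\frac{\ddot a}{a}\ge2(1-2\kappa)V-(1+7\kappa)\rho_M-(2+4\kappa)\rho_R .\tag{24}
$$

Let $X_0$ be any upper bound on $x$ up to the present scale factor $a_0$, such as those in (16). By (C), the condition

$$
X_0^2\,I(X_0)<\Theta\!\left(\frac{V(X_0)}{\rho_{M,0}},X_0\right)\tag{25}
$$

guarantees that the ascent lasts until today, so that (22)–(24) hold over the whole past history. We adopt the values used in [6]:

$$
\gamma=5\times10^{-7},\qquad a_0/a_e=3520,\qquad \Lambda=2.775\,\rho_{M,0},
$$

where $\Lambda$ is the dark energy density. Then (16) gives $\chi<7.79$ and $x-1<1.6\times10^{-5}$ up to the present. For any potential with $U\le\Lambda$ one has $\Theta>0.127$, so $I(X_0)\le1/8$ is sufficient.

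The bound (23) on $\dot G_N/G_N$ is $2\times10^{-6}H$, well below the lunar laser ranging limit of order $10^{-4}H_0$ [17]. By (22), the potential energy was within $0.01\Lambda$ of its present value already at redshift 25. A field which is still ascending therefore cannot account for the evolution of dark energy suggested by DESI [18]. Other non-minimal couplings have been examined for that purpose in [19, 20].

We now turn to the modified potential of [6],

$$
V=\frac\lambda4\left(\sigma^2-\sigma_0^2\,e^{-2(\sigma-\sigma_0)/(\delta\sigma_0)}\right)^2 ,
$$

with the plateau height fixed at its best-fit value $\lambda\sigma_0^4/4=\Lambda$. In our variables

$$
U=\Lambda(1-e^{-u})^2,\qquad u=2\kappa\chi+\frac2\delta\left(e^{\kappa\chi}-1\right).
$$

Here $k\le du/d\chi\le ke^{\kappa\chi}$, where $k=2\kappa(1+1/\delta)\simeq4\gamma/\delta$. From (5), $b^3e^{-3\xi}/h$ increases to $64/e^3$. Hence

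$$
\frac1K\le\frac{A}{2\Lambda}e^{3\chi},\qquad \frac hK=\frac{A}{2\Lambda}\left(re^{1-r}\right)^3e^{3\chi},\qquad A=\frac{384\,\Lambda}{e^3\kappa\rho_e}=1.216\times10^{-3}.\tag{26}
$$

Suppose first that $\delta\le1.48\gamma$, so that $k\ge2.7$. Integrating by parts and using $\Lambda-U\le2\Lambda e^{-k\chi}$,

$$
X_0^2I(X_0)\le X_0^2A\left[\frac12+3\int_0^{7.79}e^{(3-k)\chi}d\chi\right]<0.115 .
$$

Thus (25) holds. Today (C) gives $b(\chi)\ge3520\times0.012^{1/3}>805$, and since $b\le4e^{\chi-1}$ this means $\chi>6.3$. It follows that $U>(1-10^{-7})\Lambda$. By (23),

$$
\left|\frac{H^2}{H^2_{\Lambda CDM}}-1\right|<2\times10^{-5}\qquad\text{for all }a\le a_0 ,\tag{27}
$$

and by (24) the present expansion is accelerated.

Suppose next that $\delta\ge2.5\gamma$, so that $k\le1.6$. We say that the field is on the plateau when $x>1$ and $U\ge\Lambda/2$. We show that it cannot remain there throughout $a_0/2\le a\le a_0$ in any history with $3H^2\le20\rho_{M,0}$ on that interval. For comparison, ΛCDM has $3H^2<11\rho_{M,0}$ there.

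The plateau requires $u>1.22$, so it is out of reach if $k<0.15$. For $0.15\le k\le1.6$ and $3\le\chi\le5.1$, the slope $dU/d\chi$ equals $2\Lambda k(1-e^{-k\chi})e^{-k\chi}$ to one part in $10^3$. This expression is log-concave in $k$, and comparison of the endpoints shows that it is smallest at $k=1.6$. Since $(re^{1-r})^3>0.82$ for $\chi\ge3$, at $\chi=5.1$ we have

$$
J>0.81\,A\,\frac{1.6}{1.4}\left(e^{7.14}-e^{4.2}\right)>1.3 .
$$

By (A), $\chi<5.1$ at all times, that is, $x-1<10.3\kappa$. On the plateau the force then satisfies

$$
F\ge\sqrt2\,\Lambda k\,e^{-u}/\kappa>1700\,\rho_{M,0}.
$$

On the interval in question $\rho_M\le8\rho_{M,0}$, so (2) makes $a^3\dot x$ strictly decreasing. Let $N$ be the number of e-folds from the midpoint $a=a_0/\sqrt2$. If $\dot x\le0$ there, we integrate (2) forwards. Otherwise we integrate it backwards. In either case, on one half of the interval $x$ is monotonic and

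$$
\left|\frac{dx}{dN}\right|\ge\frac{1692}{20}\,\kappa\left(1-e^{-3|N|}\right).
$$

Over $|N|\le\frac12\ln2$ the field then moves by more than $11\kappa$, which contradicts $0<x-1<10.3\kappa$.

The model therefore works for all $\delta\le1.48\gamma$ and fails, in the sense just described, for all $\delta\ge2.5\gamma$. These estimates do not decide the interval in between. The numerical best fit of [6], $\delta=1.88\gamma$, lies in it, and is thus close to the edge of a region in which no tuning of $\delta$ is needed.

It was observed in [6] that $\delta$ remains of order $\gamma$ when the coupling is varied. This cannot continue to arbitrarily small $\gamma$. Since $h\le3\xi/4$ and $b\ge4\xi/3$, we have $K\le27\kappa\rho_e/(256\chi^2)$. Applying (B) with $U_1=\Lambda/2$ at the point $u=\ln2$ shows that, as $\gamma\to0$, the plateau can be reached only if

$$
\delta<6.2\,\gamma^{3/2}\sqrt{\rho_e/\Lambda}\,.\tag{28}
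$$

For the observed densities this forces $\delta\ll\gamma$ once $\gamma\ll10^{-12}$.

## Conclusions

We have determined how much potential energy matter can transfer to the scalar field of induced gravity, for any coupling and any potential whose Einstein frame form rises monotonically from its minimum. For weak coupling and during matter domination the field stops at $1\le\int dU/K\le5/4$, and both ends of this range are approached by explicit potentials. When the climb takes place before equality, the turning point is still fixed by a single functional, up to absolute constants. Condition (25) turns the qualitative requirement of [6] into a test which can be applied directly to a potential, and it ensures a ΛCDM expansion within the error (23).

The bounds also show that the mechanism does not select the observed density. For the potential of [6], $I(X_0)\to0$ as $\delta\to0$ at any fixed $\Lambda$, so a plateau of any height can be reached. Matter explains how the field gets there, while the height remains a parameter.

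As in [6], our analysis is classical and homogeneous, and includes only dust and traceless radiation. Particle thresholds and the growth of fluctuations of the field are not covered.

## References

[1] A. D. Sakharov, Sov. Phys. Dokl. 12 (1968) 1040; A. Zee, Phys. Rev. Lett. 42 (1979) 417.

[2] C. Brans, R. H. Dicke, Phys. Rev. 124 (1961) 925.

[3] F. Cooper, G. Venturi, Phys. Rev. D 24 (1981) 3338.

[4] F. Finelli, A. Tronconi, G. Venturi, Phys. Lett. B 659 (2008) 466.

[5] C. Umiltà, M. Ballardini, F. Finelli, D. Paoletti, JCAP 08 (2015) 017; M. Ballardini, F. Finelli, C. Umiltà, D. Paoletti, JCAP 05 (2016) 067.

[6] A. Y. Kamenshchik, A. Tronconi, G. Venturi, *Dynamical Dark Energy and Spontaneously Generated Gravity*, arXiv:1204.2625.

[7] H. Nariai, Prog. Theor. Phys. 40 (1968) 49.

[8] T. Damour, K. Nordtvedt, Phys. Rev. D 48 (1993) 3436.

[9] C. Baccigalupi, S. Matarrese, F. Perrotta, Phys. Rev. D 62 (2000) 123510.

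[10] P. Brax, C. van de Bruck, A.-C. Davis, J. Khoury, A. Weltman, arXiv:astro-ph/0408415; A. L. Erickcek, N. Barnaby, C. Burrage, Z. Huang, arXiv:1310.5149.

[11] J. Sakstein, M. Trodden, arXiv:1911.11760.

[12] C. Burrage, S. Sevillano Muñoz, arXiv:2603.28881.

[13] N. Kaloper, arXiv:0706.1977.

[14] J. M. Gomes, E. Hardy, S. Parameswaran, arXiv:2311.08888.

[15] D. Sapone, E. Arratia, arXiv:2611.12792.

[16] V. Bargmann, Proc. Natl. Acad. Sci. USA 38 (1952) 961.

[17] L. Biskupek, J. Müller, J.-M. Torre, Universe 7 (2021) 34.

[18] DESI Collaboration, arXiv:2503.14738.

[19] H. Adam, M. P. Hertzberg, D. Jiménez-Aguilar, arXiv:2606.14014.

[20] J. Argudo-Panes, A. González-Fuentes, A. Gómez-Valent, arXiv:2609.10133.
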